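\documentclass[preprintnumbers,amsmath,amssymb,preprint]{revtex4}

\begin{document}
\title{From the Maxwell invariant to the existence surface of massive scalar clouds
in Kerr-Newman black-hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hod has located the extrema of the Maxwell invariant of Kerr-Newman black holes and has inferred
that a heavy scalar field with a non-minimal coupling $\alpha<0$ forms a thin equatorial ring when
$|\alpha|Q^2/(\mu^2r_+^4)\to1^+$. We replace this limiting relation by rigorous results for the
non-separable field equation. For {\it every} field mass and {\it every} charged Kerr-Newman black
hole, extremal ones included, the critical coupling of axisymmetric scalarization is proved to obey
$$-\tfrac74\le|\alpha_{\rm crit}|Q^2/r_+^2-(\mu r_+)^2-(2\sqrt\tau+\sqrt{10}\,\hat a)\,\mu r_+\le13,$$
where $\hat a=a/r_+$ and $\tau=1-r_-/r_+$. For spinning non-extremal black holes the large-mass
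limit of this remainder is found in closed form. Both signs of $\alpha$, magnetic charge and axionic
couplings are then treated together by means of one phase $\beta\in[0,\pi]$. We show that:
(i) the two critical spins of the invariant are $\tan[(2\beta-\pi)/8]$ and $\tan(\beta/5)$,
(ii) the critical squared mass is determined by an ordinary differential equation on the horizon,
with a bounded error which is uniform up to extremality, and (iii) heavy clouds are rings or polar
caps with explicit two-index resonance spectra, and a term proportional to $\mu^{2/3}$ appears at
the transition between them. We also correct the published largest value of the Maxwell invariant.
\end{abstract}
\maketitle

\section{Introduction}

A Kerr-Newman black hole of mass $M$, angular momentum $Ma$, electric charge $Q$ and magnetic
charge $Q_m$ has the line element \cite{Adamo}
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2
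+\frac{\sin^2\theta}{\Sigma}\big[a\,dt-(r^2+a^2)d\varphi\big]^2 ,
\end{equation}
where
\begin{equation}
\Delta=r^2-2Mr+a^2+Q^2+Q_m^2=(r-r_+)(r-r_-),\qquad \Sigma=r^2+a^2\cos^2\theta .
\end{equation}
We take $a\ge0$ and use the dimensionless parameters
\begin{equation}\label{par}
\hat a\equiv\frac a{r_+},\qquad \tau\equiv\frac{r_+-r_-}{r_+},\qquad
\tau+\hat a^2=1-\frac{Q^2+Q_m^2}{r_+^2}<1 .
\end{equation}
The Maxwell invariant ${\cal F}=F_{\mu\nu}F^{\mu\nu}$ and its dual
$\tilde{\cal F}=F_{\mu\nu}{}^*\!F^{\mu\nu}$ are given, for a suitable orientation and sign
convention for $Q_m$, by the standard expression
\begin{equation}\label{inv}
{\cal F}+i\tilde{\cal F}=-\frac{2(Q+iQ_m)^2}{(r+ia\cos\theta)^4}.
\end{equation}

These invariants drive spontaneous scalarization in the theories \cite{Her,Fer}
\begin{equation}
S=\int d^4x\sqrt{-g}\Big[R-2\nabla_\nu\phi\nabla^\nu\phi-2\mu^2\phi^2-f(\phi){\cal F}
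-\tilde f(\phi)\tilde{\cal F}\Big].
\end{equation}
If $f\simeq1-\alpha\phi^2$ and $\tilde f\simeq-\tilde\alpha\phi^2$ for weak fields, the linearized
scalar equation is
\begin{equation}\label{KG}
\nabla^\nu\nabla_\nu\phi=\mu_{\rm eff}^2\phi,\qquad
\mu_{\rm eff}^2=\mu^2-\tfrac12(\alpha{\cal F}+\tilde\alpha\tilde{\cal F}).
\end{equation}
Its static bound states are called scalar clouds. The critical coupling at which scalarization sets
in, regarded as a function of the other parameters, defines the existence surface.

For $Q_m=\tilde\alpha=0$, Hod \cite{Hod} found the global extrema of ${\cal F}$ and the two critical
spins $\hat a=\sqrt{3-2\sqrt2}$ and $\hat a=\sqrt{5-2\sqrt5}$. The first of these had already been
identified as the onset of spin-induced ($\alpha>0$) scalarization \cite{HodSpin,Lai}. From the
criterion $\min\mu^2_{\rm eff}\to0^-$ he inferred that, for $\alpha<0$, thin equatorial rings appear at
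\begin{equation}\label{Hodlim}
\frac{|\alpha|Q^2}{\mu^2r_+^4}\to1^+\qquad\text{for}\qquad\mu r_+\gg1 .
\end{equation}
He later applied the same criterion to non-equatorial rings in Gauss-Bonnet gravity \cite{HodGB}.
The criterion omits the gradient energy of the field. It therefore gives neither the threshold at
finite mass nor the spectrum of the clouds. For non-spinning black holes, where Eq.~(\ref{KG})
separates, a WKB spectrum was obtained in \cite{HodRN}. For spinning black holes the thresholds at
finite coupling have, to our knowledge, been obtained only numerically, for massless
\cite{Lai,Guo} and for massive \cite{Luo} fields.

The goal of the present paper is to determine the existence surface and the clouds of spinning black
holes analytically, with proved error bounds. We first extend the classification of \cite{Hod} to
every linear combination of the two invariants, and then analyze the field equation itself. The
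principal results are the bounds (\ref{main}), which hold for all masses, the horizon equation
(\ref{ode}) with its error bound (\ref{red}), and the resonance formulas
(\ref{ring})--(\ref{crit}) and (\ref{three}). We consider linearized axisymmetric fields throughout.

\section{Global extrema of the electromagnetic invariants for an arbitrary coupling phase}

Define a coupling strength $\lambda\ge0$ and a phase $\beta$ by
\begin{equation}
\lambda e^{i\beta}\equiv-(\alpha-i\tilde\alpha)(Q+iQ_m)^2/r_+^2 .
\end{equation}
In the model of \cite{Hod} one has $\lambda=|\alpha|Q^2/r_+^2$, with $\beta=0$ for $\alpha<0$ and
$\beta=\pi$ for $\alpha>0$. From now on we set $r_+=1$, so that $a$ and $\mu$ stand for $\hat a$ and
$\mu r_+$. We write
\begin{equation}
x=r-1,\qquad y=\cos\theta,\qquad \sigma=\sqrt\tau,\qquad \Delta=x(x+\tau).
\end{equation}
Equations (\ref{inv}) and (\ref{KG}) give $\mu^2_{\rm eff}=\mu^2-\lambda W$, where
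\begin{equation}\label{W}
W={\rm Re}\,\frac{e^{i\beta}}{(r+iay)^4}=\frac{G(\psi)}{r^4},\qquad
G(\psi)=\cos^4\psi\,\cos(4\psi-\beta),\qquad \tan\psi=\frac{ay}{r}.
\end{equation}
The reflection $y\to-y$ reverses the sign of $\beta$, so we may assume $0\le\beta\le\pi$.

\subsection{The two critical spins}

In the exterior region $|\psi|\le\psi_a\equiv\arctan a<\pi/4$, and all of these values of $\psi$
occur on the horizon. Because of the factor $r^{-4}$, a positive maximum of $W$ lies on the horizon.
For $0\le\psi<\pi/4$,
\begin{equation}\label{Gp}
G(\psi)-G(-\psi)=2\cos^4\psi\,\sin4\psi\,\sin\beta\ge0,\qquad
G'(\psi)=-4\cos^3\psi\,\sin(5\psi-\beta).
\end{equation}
It therefore suffices to consider $\psi\ge0$. There $G$ increases up to $\psi=\beta/5$ and then
decreases as long as $5\psi-\beta<\pi$. If $5\psi-\beta\ge\pi$, then $4\psi-\beta\in[3\pi/4,\pi]$ and
$G$ is negative. The maximum on the horizon is thus
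\begin{equation}
W_*=G(\psi_*),\qquad \psi_*=\min\{\psi_a,\beta/5\}.
\end{equation}
It is positive exactly when $\beta-4\psi_*<\pi/2$. This yields the critical spins
\begin{equation}\label{spins}
a_-=\tan\frac{2\beta-\pi}{8},\qquad a_+=\tan\frac\beta5 ,
\end{equation}
and three regimes for $a>0$:

(i) For $a\le a_-$ one has $W\le0$ everywhere. This regime is absent for $\beta\le\pi/2$.

(ii) For $a_-<a\le a_+$ the maximum is positive and lies at the pole $y_*=1$ of the horizon.

(iii) For $a>a_+$ the maximum is $W_*=\cos^5(\beta/5)$ and lies on the horizon circle $y_*=a_+/a$.

By (\ref{Gp}) the maximum point is unique, except that for $\beta=\pi$ its mirror image is also a
maximum. The choice $\beta=0$ reproduces the equatorial minimum of ${\cal F}$ found in \cite{Hod}.
The choice $\beta=\pi$ reproduces the two critical spins of that paper as $\tan(\pi/8)$ and $\tan(\pi/5)$.

\subsection{The largest value of the Maxwell invariant}

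Let $Q_m=0$. At any exterior point $M\le1\le r$ and $Q^2\le1-a^2\le1-\tan^2\psi$, with equalities
at the poles of an extremal horizon. Hence, wherever ${\cal F}>0$,
\begin{equation}
M^2{\cal F}\le-2(1-\tan^2\psi)\cos^4\psi\,\cos4\psi=v(1+v)(1-2v^2),\qquad v=\cos2\psi .
\end{equation}
The right-hand side is largest at the unique positive root $v\simeq0.4446$ of $8v^3+6v^2-2v-1=0$.
The maximum over all Kerr-Newman exteriors is therefore
\begin{equation}\label{Fmax}
\max\{M^2{\cal F}\}\simeq0.3884 ,
\end{equation}
and it is attained by the extremal black hole with $a/M=\sqrt{(1-v)/(1+v)}\simeq0.620$. The value
$(3+\sqrt5)/16\simeq0.327$ given in Eq.~(67) of \cite{Hod} is the maximum over the range
$\hat a\ge\tan(\pi/5)$ only. For example, the extremal black hole with $a^2=M^2/3$ has
$M^2{\cal F}=3/8$ at its poles.

\section{Scalar clouds and the onset of the axisymmetric instability}

For axisymmetric fields Eq.~(\ref{KG}) reads
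\begin{equation}\label{wave}
\Pi\,\partial_t^2\phi+L\phi+\Sigma(\mu^2-\lambda W)\phi=0,\qquad
L=-\partial_x\Delta\partial_x-\partial_y(1-y^2)\partial_y ,
\end{equation}
where $\Pi=(r^2+a^2)^2/\Delta-a^2(1-y^2)>0$. The conserved energy is
$\int\Pi\phi_t^2+q_\lambda[\phi]$, with
\begin{equation}
q_\lambda[\phi]=T[\phi]+\int\Sigma(\mu^2-\lambda W)\phi^2,\qquad
T[\phi]=\int\big[\Delta\phi_x^2+(1-y^2)\phi_y^2\big].
\end{equation}
The integrals are taken with the measure $dx\,dy$ over $x\ge0$, $|y|\le1$. The forms are defined by
closure from smooth functions of bounded support, which need not vanish on the horizon or the axis.

For $j=0,1,2,\dots$ let $\lambda_j(\mu)$ be the infimum of the couplings for which $q_\lambda$ is
negative definite on a $(j+1)$-dimensional space. If $q_\lambda[\phi]<0$ then $\int\Sigma W\phi^2>0$,
so negativity persists when $\lambda$ is increased. The $\lambda_j$ are finite exactly when
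$W_*>0$, which we assume from now on.

The coupling $\lambda_0$ is the onset of the axisymmetric instability (this is the usual energy
argument, see e.g.\ \cite{Wald}). Indeed, for $\lambda\le\lambda_0$ the operator defined by
$q_\lambda$ in $L^2(\Pi\,dx\,dy)$ is non-negative. For $\lambda>\lambda_0$ it has negative spectrum.
This part of the spectrum is discrete, because $\Sigma W/\Pi$ vanishes at the horizon and at infinity.
An eigenvalue $-\Gamma^2$ gives a finite-energy mode which grows as $e^{\Gamma t}$.

For $\tau>0$ the substitution $x=\tau\sinh^2(\varrho/2)$ turns $-L$ into the Laplacian of
$\mathbb H^2\times S^2$, acting on functions which are rotationally invariant in both factors. If also
$\mu>0$, the form $\int\Sigma W\phi^2$ is compact relative to $q_0$, by Rellich's theorem and the decay
of $W$. The $\lambda_j$ are then precisely the positive couplings for which (\ref{wave}) has a
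normalizable static solution. By elliptic regularity these clouds are smooth on the horizon and on
the axis. For $\tau=0$ or $\mu=0$ we use $\lambda_0$ only as the instability threshold.

It will be convenient to introduce, in $L^2(\Sigma\,dx\,dy)$, the operator
\begin{equation}
H_\lambda=\Sigma^{-1}L+\lambda D,\qquad D\equiv W_*-W\ge0 ,
\end{equation}
and its min-max values $E_0(\lambda)\le E_1(\lambda)\le\dots$. These are continuous in $\lambda$, so
\begin{equation}\label{res}
\lambda_jW_*=\mu^2+E_j(\lambda_j).
\end{equation}
Relation (\ref{Hodlim}) amounts to neglecting the last term.

We shall use two standard tools. The first is the Hardy-type inequality
\begin{equation}\label{Hardy}
T[\phi]\ge\int\Big(P_x-\frac{P^2}{\Delta}+Z_y-\frac{Z^2}{1-y^2}\Big)\phi^2 ,
\end{equation}
which holds if $P$ vanishes at $x=0$ and $Z$ vanishes at $y=\pm1$. It follows by expanding the squares
$\Delta(\phi_x+P\phi/\Delta)^2$ and $(1-y^2)[\phi_y+Z\phi/(1-y^2)]^2$ and integrating by parts. Its
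radial and angular parts hold separately. The second tool is the IMS localization formula
\cite{Simon}: if $\chi_1^2+\chi_2^2=1$, then
\begin{equation}\label{IMS}
T[\phi]=\sum_{i=1,2}\Big\{T[\chi_i\phi]
-\int\big[\Delta(\partial_x\chi_i)^2+(1-y^2)(\partial_y\chi_i)^2\big]\phi^2\Big\}.
\end{equation}

\section{The existence surface of negatively coupled fields for all masses, spins and charges}

In this section $\beta=0$. We allow any $\mu\ge0$ and any $a,\tau\ge0$ consistent with (\ref{par}).
In terms of $s=a^2y^2/r^2\le y^2$, Eq.~(\ref{W}) becomes
\begin{equation}\label{SW}
r^2\Sigma W=\frac{1-6s+s^2}{(1+s)^3}=1-\frac{sJ}{(1+s)^2},\qquad J\equiv1+s+\frac8{1+s}.
\end{equation}
For $0\le s\le1$ one has
\begin{equation}\label{J}
5+s\le J\le9,\qquad J+(1+s)^2\ge10-5s .
\end{equation}

\subsection{A lower bound on the critical coupling}

Put
\begin{equation}
c=\sqrt{10}\,a\mu,\qquad k=\max\{c-2,0\},\qquad E=2\sigma\mu+k+\tfrac14,\qquad\lambda=\mu^2+E .
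\end{equation}
We shall prove that $q_\lambda\ge0$. From (\ref{SW}),
\begin{equation}\label{pot}
r^2\Sigma(\mu^2-\lambda W)=\mu^2(r^4-1)-E+\mu^2r^2a^2y^2+\frac{\lambda sJ}{(1+s)^2}.
\end{equation}
In (\ref{Hardy}) we choose
\begin{equation}
P=\frac{px}{r},\qquad p=2\sigma\mu+\tfrac12,\qquad Z=\frac{ky(1-y^2)}{\Sigma}.
\end{equation}
Using $r^4-1\ge4x$ and the arithmetic-geometric mean inequality, the radial terms satisfy
\begin{align}
r^2\Big(P_x-\frac{P^2}\Delta\Big)+\mu^2(r^4-1)
&\ge p-p^2-4\mu^2\tau+\frac{p^2\tau}{x+\tau}+4\mu^2(x+\tau)\nonumber\\
&\ge p-(p-2\sigma\mu)^2=E-k .
\end{align}
In view of (\ref{pot}), it remains to show that
\begin{equation}
{\cal A}\equiv r^2\Big(Z_y-\frac{Z^2}{1-y^2}\Big)+\mu^2r^2a^2y^2+\frac{\lambda sJ}{(1+s)^2}-k\ge0 .
\end{equation}
This is evident for $k=0$. For $k>0$ we have $c=k+2$ and
\begin{equation}
r^2Z_y=k-\frac{k(s+y^2)(3+s)}{(1+s)^2},\qquad
\frac{r^2Z^2}{1-y^2}=\frac{k^2y^2(1-y^2)}{r^2(1+s)^2}.
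\end{equation}
Collecting terms, one finds
\begin{align}\label{A}
\frac{(1+s)^2}{y^2}{\cal A}={}&-k(3+s)+\frac s{y^2}\big[EJ-k(3+s)\big]
+\frac{c^2}{10}(1+s)^2\Big(r^2-\frac1{r^2}\Big)\nonumber\\
&+\frac1{r^2}\Big\{\frac{c^2}{10}\big[J+(1+s)^2\big]-k^2(1-y^2)\Big\}.
\end{align}
Since $E\ge k$ and $J\ge5+s$, the second term is at least $2ks$. Since $c^2\ge8k$, the third term is
at least $\frac45k(r^2-r^{-2})$. By (\ref{J}) and $y^2\ge s$, the expression in braces is at least
\begin{equation}
c^2\Big(1-\frac s2\Big)-k^2(1-s)=4k+4(1-s)+\frac s2(k-2)^2\ge4k .
\end{equation}
The right-hand side of (\ref{A}) is therefore at least
$k(-3+\frac45r^2+\frac{16}5r^{-2})\ge k/5$. Thus $q_\lambda\ge0$, and
\begin{equation}\label{low}
\lambda_0\ge\mu^2+2\sigma\mu+\max\{\sqrt{10}\,a\mu-2,0\}+\tfrac14 .
\end{equation}

\subsection{An upper bound on the critical coupling}

Equations (\ref{SW}) and (\ref{J}) imply $\Sigma W\ge1-2x-9a^2y^2$, so that
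\begin{equation}
\Sigma(\mu^2-\lambda W)\le\mu^2-\lambda+2(\lambda+\mu^2)x+\mu^2x^2+a^2(9\lambda+\mu^2)y^2 .
\end{equation}
Take $\lambda=\lambda_0$ and the trial field
\begin{equation}
\phi=e^{-\kappa x-\nu y^2/2},\qquad \kappa^2=2(\lambda+\mu^2)/\tau,\qquad \nu^2=a^2(9\lambda+\mu^2).
\end{equation}
For $\tau=0$ we let $\kappa\to\infty$. Averages with the weight $\phi^2$ obey
$\langle x\rangle=1/(2\kappa)$, $\langle x^2\rangle=1/(2\kappa^2)$ and $\nu\langle y^2\rangle\le1/2$.
The inequality $q_{\lambda_0}[\phi]\ge0$ then gives
\begin{equation}
\lambda_0-\mu^2\le\sqrt{2\tau(\lambda_0+\mu^2)}+a\sqrt{9\lambda_0+\mu^2}+\frac12
+\frac{\tau\mu^2}{4(\lambda_0+\mu^2)} .
\end{equation}
The last term is at most $1/8$ by (\ref{low}). Now write $E=\lambda_0-\mu^2$ and
\begin{equation}\label{C}
C\equiv2\sigma+\sqrt{10}\,a,\qquad \Theta\equiv C\,\big(\sigma+9a/\sqrt{10}\big).
\end{equation}
The two square roots are $2\sigma\sqrt{\mu^2+E/2}$ and $\sqrt{10}\,a\sqrt{\mu^2+9E/10}$. The
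Cauchy-Schwarz inequality therefore gives $E\le\frac58+\sqrt{C^2\mu^2+\Theta E}$. Solving for $E$,
\begin{equation}\label{up}
E\le\frac58+\frac\Theta2+\sqrt{C^2\mu^2+\frac{\Theta^2}4+\frac{5\Theta}8}\le C\mu+\Theta+\frac54 .
\end{equation}
Finally, $\sigma^2+a^2\le1$ implies $\Theta\le\sqrt{14}\sqrt{9.1}<11.3$. Combining (\ref{low}) with
(\ref{up}) and restoring $r_+$, we obtain
\begin{equation}\label{main}
\boxed{\ -\frac74\le\frac{|\alpha_{\rm crit}|Q^2}{r_+^2}-(\mu r_+)^2
-\big(2\sqrt\tau+\sqrt{10}\,\hat a\big)\mu r_+\le13\ }
\end{equation}
for every field mass and every electrically charged Kerr-Newman black hole.

\section{Reduction of the existence surface to an ordinary differential equation on the horizon}

We now allow an arbitrary phase $\beta$. At a given coupling the instability occurs exactly for
\begin{equation}
\mu^2<\mu^2_{\max}\equiv\lambda W_*-E_0(\lambda).
\end{equation}
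We shall determine $\mu^2_{\max}$ by eliminating the radial direction, in the spirit of the
two-sided Born-Oppenheimer bounds of molecular physics \cite{Epstein}.

On the horizon, where $\tan\psi=ay$, define
\begin{equation}
w(y)=G(\psi),\quad D_0=W_*-w,\quad\Sigma_0=\sec^2\psi,\quad
g(y)=-\Sigma_0\,\partial_rW=4\cos^3\psi\,\cos(5\psi-\beta).
\end{equation}
Let $h=\sqrt\lambda$ and $g_+=\max\{g,0\}$, and consider the one-dimensional problem
\begin{equation}\label{e}
e(\lambda)=\min\Big\{\int_{-1}^1\big[(1-y^2)Y'^2+(\lambda\Sigma_0D_0+h\sigma\sqrt{g_+})Y^2\big]dy\ :\
\int_{-1}^1\Sigma_0Y^2dy=1\Big\}.
\end{equation}
Fix $\epsilon>0$ and assume only that $W_*\ge\epsilon$. In this section $K$, $K_1$ and $\delta$ denote
positive constants which depend on $\epsilon$ alone, and $K$ may change from line to line. We claim
that $|E_0-e|\le K$. Both quantities are bounded for bounded $\lambda$, so we may take $h$ large.

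Three preliminary facts are needed.

(a) $e\le Kh$. If $w'(y_*)=0$, use a trial function supported within a distance $h^{-1/2}$ of $y_*$.
Otherwise $y_*=1$, and we use one supported in $1-y\le h^{-1}$.

(b) $g\ge\epsilon$ wherever $D_0\le2\delta$, provided $\delta$ is small. Indeed, $W=r^{-4}w(y/r)$ gives
$g/\Sigma_0=4w+yw'$. Taylor expansion of $w((1-u)y)\le W_*$ gives $yw'\ge-D_0/u-Ku$ for $0<u\le1$.
Optimizing over $u$ yields $g/\Sigma_0\ge4\epsilon-K\sqrt{D_0}$.

(c) $D\ge1/K$ wherever $x+D_0\ge\delta$. This follows from $D\ge W_*(1-r^{-4})$ and $D\ge D_0-4x$.

\subsection{The lower estimate}

By Taylor's theorem,
\begin{equation}
\Sigma D\ge\Sigma_0D\ge\Sigma_0D_0+gx-K_1x^2 .
\end{equation}
Put $\Lambda=(K_1+1)/\epsilon$ and choose $\delta$ so small that also $2\Lambda\delta\le1$. Apply
(\ref{IMS}) with a cutoff $\chi_1$ which equals one for $x+D_0\le\delta$ and vanishes for
$x+D_0\ge2\delta$. The localization error is at most $K\int\Sigma\phi^2$. By (a) and (c),
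$\lambda D\ge e$ on the support of $\chi_2$.

For $\chi_1\phi$ we use the radial part of (\ref{Hardy}) with $P=h\sigma\sqrt g\,x(1-\Lambda x)$.
On the support of $\chi_1$ one has $P^2/\Delta\le\lambda gx(1-\Lambda x)$. Hence, by (a) and (b),
\begin{equation}
P_x-\frac{P^2}\Delta+\lambda\Sigma D-e\Sigma\ge
\big[\lambda\Sigma_0D_0+h\sigma\sqrt g-e\Sigma_0\big]+h^2x^2-Khx .
\end{equation}
The sum of the last two terms is bounded below by a constant. By (\ref{e}), the bracket and the
angular part of $T$ together give a non-negative contribution at each fixed $x$. Thus $E_0\ge e-K$.

\subsection{The upper estimate}

Let $Y$ be the minimizer in (\ref{e}) and let $\tilde g=\max\{g,\epsilon\}$. We take
\begin{equation}
\phi=Y(y)\sqrt{2\kappa(y)}\,e^{-\kappa(y)x},\qquad \kappa=\frac{h\sqrt{\tilde g}}{\sigma+1/h}.
\end{equation}
Then $\kappa\ge h/K$, $|\kappa'|\le K\kappa$ and $\int\Sigma\phi^2\ge1$. The radial integrals are
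\begin{equation}
\int\Delta\phi_x^2\,dx=\frac{\tau\kappa+1}2\,Y^2,\qquad
\int\phi_y^2\,dx=Y'^2+\frac{\kappa'^2}{4\kappa^2}Y^2 .
\end{equation}
Since $\partial_x^2(\Sigma D)$ is bounded, $\Sigma D\le\Sigma_0D_0+(\tilde g+2D_0)x+Kx^2$. Moreover,
\begin{equation}
\frac{\tau\kappa}2+\frac{\lambda\tilde g}{2\kappa}\le h\sigma\sqrt{\tilde g}+K,\qquad
\sqrt{\tilde g}\le\sqrt{g_+}+KD_0 ,
\end{equation}
where the second inequality follows from (b). These estimates give $E_0\le e+K+Kh\int D_0Y^2dy$.
The last term is bounded, because $\lambda\int D_0Y^2dy\le e\le Kh$. This proves the claim.

The number $\mu_{\rm H}^2\equiv\lambda W_*-e$ is the largest real value of $\mu^2$ for which the
horizon equation
\begin{equation}\label{ode}
\frac d{dy}\Big[(1-y^2)\frac{dY}{dy}\Big]=
\Big[\frac{\mu^2}{\cos^2\psi}-\lambda\cos^2\psi\,\cos(4\psi-\beta)+\sqrt{\lambda\tau g_+}\Big]Y
\end{equation}
has a solution which is regular at both poles. We have shown that
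\begin{equation}\label{red}
\boxed{\ |\mu_{\max}^2-\mu_{\rm H}^2|\le K(\epsilon)\ }
\end{equation}
for all couplings, all phases and all black holes with $W_*\ge\epsilon$. In particular, the bound is
uniform as $\tau\to0$ and as the spin passes through $a_+$.

\section{Resonance spectra and spatial profiles of massive scalar rings and polar caps}

In this section we fix a black hole with $a>0$, $\tau>0$ and $W_*>0$, fix the level $j$, and let
$\mu\to\infty$. By (\ref{res}), $\lambda_j\to\infty$ as well.

\subsection{Comparison with a separable problem}

Let $\eta=y_*-y$ and $\gamma=\beta-5\psi_*$. Note that $0\le\gamma<\pi/2$, and that $\gamma=0$ for
$a\ge a_+$. We expand $\Sigma D$ about its zero, using (\ref{Gp}) and $d\psi/dy=a\cos^2\psi$. Keeping
the leading term of each coefficient of $H_\lambda$ gives
\begin{equation}\label{model}
H^{(0)}=\cos^2\psi_*\Big[-\tau\partial_xx\partial_x+4\lambda\cos^3\psi_*\cos\gamma\;x+H_{\rm ang}\Big],
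\end{equation}
\begin{equation}
H_{\rm ang}=\begin{cases}
-(1-y_*^2)\partial_\eta^2+10\lambda a^2\cos^5\psi_*\;\eta^2,&\eta\in\mathbb R\quad(a>a_+),\\
-2\partial_\eta\eta\partial_\eta+4\lambda a\cos^3\psi_*\sin\gamma\;\eta,&\eta\ge0\quad(a<a_+),\\
-2\partial_\eta\eta\partial_\eta+10\lambda a^2\cos^5\psi_*\;\eta^2,&\eta\ge0\quad(a=a_+).
\end{cases}
\end{equation}
The operators $-A\partial_\xi\xi\partial_\xi+B\xi$ on the half-line and $-A\partial_\xi^2+B\xi^2$ on
the line both have the eigenvalues $(2n+1)\sqrt{AB}$. Their eigenfunctions are Laguerre and Hermite
functions, respectively. By scaling, $-A\partial_\xi\xi\partial_\xi+B\xi^2$ has the eigenvalues
$(A^2B)^{1/3}\varepsilon_l$. Here the pure numbers $0<\varepsilon_0<\varepsilon_1<\dots$ are the
rotationally symmetric levels of the planar quartic oscillator $-\frac14\nabla^2+|{\bf z}|^4$.

To control the error we adapt the method of harmonic approximation \cite{Simon,HS}. Let
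$\delta=N\lambda^{-1/6}$ for $a>a_+$ and $\delta=N\lambda^{-1/4}$ otherwise, where $N$ is a large
constant. In (\ref{IMS}) take $\chi_1$ supported in the box $x,|\eta|\le\delta$ and equal to one in the
box of half that size. There are three contributions to consider.

(a) Inside the box, each of $\Delta$, $1-y^2$, $\Sigma$ and $\Sigma D$ equals its counterpart in
(\ref{model}) times $1+O(\delta)$. The levels of interest are $O(\lambda^{1/2})$, so they change by
$O(\delta\lambda^{1/2})$.

(b) The localization error is $O(\delta^{-2})$ for $a>a_+$. In the other two cases it is
$O(\delta^{-1})$, because both $\Delta$ and $1-y^2$ are $O(\delta)$ in the box.

(c) Outside the smaller box $\lambda D\ge{\rm const}\cdot\lambda\delta^2$. For large $N$ this exceeds
any prescribed finite number of levels of $H^{(0)}$.

The min-max principle now bounds $E_j$ from below by the $j$th level $E_j^{(0)}$ of $H^{(0)}$, up to
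the errors (a) and (b). The eigenfunctions of $H^{(0)}$ are exponentially small outside the smaller box,
and after a cutoff they give the matching upper bound. Thus
\begin{equation}\label{rough}
E_j-E_j^{(0)}=O(\lambda^{1/3})\quad(a>a_+),\qquad E_j-E_j^{(0)}=O(\lambda^{1/4})\quad(a\le a_+).
\end{equation}
For $\beta=\pi$ there are two mirror-image boxes, and each level is counted twice.

These errors can be improved. The eigenfunctions of $H^{(0)}$ vary on the scale $x\sim\lambda^{-1/2}$.
Their angular scales are $\eta\sim\lambda^{-1/4}$, $\lambda^{-1/2}$ and $\lambda^{-1/3}$ for $a>a_+$,
$a<a_+$ and $a=a_+$, respectively. Applying $H_\lambda-E_j^{(0)}$ to a normalized cut-off eigenfunction
therefore leaves a residual whose norm is
\begin{equation}\label{resid}
O(\lambda^{1/4}),\qquad O(1),\qquad O(\lambda^{1/6})
\end{equation}
in the three cases. This is the size of the omitted term $\lambda x\eta$, and no omitted term is
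larger. For $\beta=0$ all terms odd in $\eta$ are absent, and the residual is $O(1)$.

Distinct levels of $H^{(0)}$ are separated by much more than the errors in (\ref{rough}). A level of
multiplicity $m$ therefore corresponds to an isolated cluster of exactly $m$ eigenvalues of
$H_\lambda$. We have $m$ asymptotically orthonormal approximate eigenfunctions for this cluster. By the
spectral theorem, all of its eigenvalues lie within the distance (\ref{resid}) of the level, and the
true eigenfunctions approach the span of the approximate ones in norm.

\subsection{The three resonance spectra}

Equation (\ref{res}) gives $\sqrt{\lambda_jW_*}=\mu+O(1)$. Substituting the levels of $H^{(0)}$ back
into (\ref{res}), we obtain the couplings $\lambda_j$ as the increasing rearrangement of the following
values, where $n,l=0,1,2,\dots$.

Case I: Rings. For $a>a_+$,
\begin{equation}\label{ring}
\lambda_{nl}\cos^5\frac\beta5=\mu^2+\mu\Big[(2n+1)\,2\sigma\cos\frac\beta5
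+(2l+1)\sqrt{10(a^2-a_+^2)}\,\cos^2\frac\beta5\Big]+O(\mu^{1/2}).
\end{equation}
For $\beta=0$ the error is $O(1)$. After normalization, the fundamental cloud approaches in norm the profile
\begin{equation}\label{prof}
\phi\propto\exp\Big[-\frac{2\mu x}{\sigma\cos(\beta/5)}
-\frac{\sqrt{10}\,a\mu\,(y-y_*)^2}{2\sqrt{1-y_*^2}}\Big],
\end{equation}
symmetrized in $y$ if $\beta=\pi$. The proper distance from the horizon is proportional to $\sqrt x$,
so both proper widths of the ring scale as $\mu^{-1/2}$.

Case II: Polar caps. For $a_-<a<a_+$ one has $W_*=\cos^5\psi_a\,(\cos\gamma-a\sin\gamma)$, and
\begin{equation}\label{cap}
\lambda_{nl}W_*=\mu^2+2\mu\,
\frac{(2n+1)\sigma+(2l+1)\sqrt{2a\tan\gamma}}{\sqrt{(1+a^2)(1-a\tan\gamma)}}+O(1).
\end{equation}
The angular radius of the cap scales as $\mu^{-1/2}$.

Case III: The transition. For $a=a_+$ the angular excitations lie far below the radial ones, so every
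fixed level has $n=0$:
\begin{equation}\label{crit}
\lambda_l\cos^5\frac\beta5=\mu^2+2\sigma\mu\cos\frac\beta5
+\varepsilon_l\,(40a^2\mu^2)^{1/3}\cos^2\frac\beta5+O(\mu^{1/3}).
\end{equation}
The angular radius of the cloud now scales as $\mu^{-1/3}$.

\subsection{The constant term for the fundamental equatorial ring}

We finally compute the large-mass limit of the remainder in (\ref{main}). Let $\beta=0$, $u=y^2$,
$b=\sqrt{10}\,a$ and $d=x+u$. From (\ref{SW}),
\begin{equation}
\Sigma D=4x+10a^2u-2x^2-36a^2xu-25a^4u^2+O(d^3),\qquad \Sigma=1+2x+a^2u+x^2 .
\end{equation}
We insert $\phi=\exp[-(S_1x+S_2u+\frac12S_{11}x^2+S_{12}xu+\frac12S_{22}u^2)]$ into
$(L+\lambda\Sigma D-E\Sigma)\phi=0$ and use
$\partial_y(1-y^2)\partial_y=4u(1-u)\partial_u^2+(2-6u)\partial_u$. The coefficients of $1$, $x$ and
$u$ give
\begin{align}
E&=\tau S_1+2S_2,\label{o0}\\
\tau S_1^2&=4\lambda+2S_1+2\tau S_{11}+2S_{12}-2E,\label{o1}\\
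4S_2^2&=10a^2\lambda+\tau S_{12}+6S_{22}-6S_2-a^2E.\label{o2}
\end{align}
All the unknowns are $O(h)$, where $h=\sqrt\lambda$. At order $h^2$ the quadratic terms require
\begin{equation}
S_1^2+2\tau S_1S_{11}=-2\lambda,\quad(2\tau S_1+8S_2)S_{12}=-36a^2\lambda,\quad
8S_2S_{22}-4S_2^2=-25a^4\lambda .
\end{equation}
These three equations hold up to $O(h)$, and Eqs.~(\ref{o1}) and (\ref{o2}) hold up to $O(1)$, if
\begin{gather}
S_{11}=-\frac{(2+\tau)h}{2\sigma^3},\qquad S_{12}=-\frac{9a^2h}{\sigma+b},\qquad
S_{22}=\frac{bh}8(2-5a^2),\\
\tau S_1=2\sigma h+\frac12-\frac{5\tau}4-\frac{\sigma b}2-\frac{9a^2\sigma}{2(\sigma+b)},\\
2S_2=bh-\frac34-\frac{19a^2}8-\frac{\sigma b}{10}-\frac{9a^2\tau}{2b(\sigma+b)}.
\end{gather}
Equation (\ref{o0}) then reads, with $C$ as in (\ref{C}),
\begin{equation}\label{E1}
E=Ch-\frac14-\frac{5\tau}4-\frac{19a^2}8-\frac{21}{20}\sigma b .
\end{equation}
The residual of this field is $O(d+hd^2+h^2d^3)\,\phi$. After a cutoff to a small fixed neighborhood
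of $d=0$ its relative norm is $O(1/h)$, since $\phi$ decays there on the scale $d\sim1/h$. Hence
$H_\lambda$ has an eigenvalue within $O(1/h)$ of (\ref{E1}), and by (\ref{rough}) this eigenvalue is
$E_0$. Equation (\ref{res}) now gives $h=\mu+C/2+O(1/\mu)$, and therefore
\begin{equation}\label{three}
\boxed{\ \lambda_0=\mu^2+\big(2\sqrt\tau+\sqrt{10}\,a\big)\mu
+\frac{6\tau+21a^2-2}8+\frac{19}{20}\,a\sqrt{10\tau}+O(\mu^{-1})\ }
\end{equation}

\section{Summary and discussion}

We have studied the linearized axisymmetric scalarization of Kerr-Newman black holes by massive
fields which are coupled to the electromagnetic invariants. The results are as follows.

(1) The classification of \cite{Hod} consists of the cases $\beta=0$ and $\beta=\pi$ of a
one-parameter family, which also covers dyonic black holes and axionic couplings. The critical spins
of this family are given by (\ref{spins}). The largest value of $M^2{\cal F}$ outside an electrically
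charged Kerr-Newman black hole is approximately $0.3884$ [see Eq.~(\ref{Fmax})], which exceeds the
value stated in \cite{Hod}.

(2) For $\alpha<0$, the bounds (\ref{main}) determine $|\alpha_{\rm crit}|Q^2/r_+^2$ to within an
absolute constant over the whole parameter space. They prove the limiting relation (\ref{Hodlim}),
uniformly in the spin and charge, and they give its leading correction. The rotational part
$\sqrt{10}\,\hat a\mu r_+$ of this correction survives at extremality, where the radial part vanishes.

(3) For spinning non-extremal black holes, the expansion (\ref{three}) gives the critical coupling
with an absolute error which tends to zero at large mass. It can be compared with the published time
evolutions of \cite{Luo}, which correspond to $(M\mu)^2=1/8$ in our normalization. For
$(a/M,Q/M)=(0.4,0.6)$ and $(0.5,0.4)$ they found $|\alpha_{\rm crit}|=24.4$ and $66.7$, while the
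explicit terms of (\ref{three}) give $24.2$ and $68.7$. Here $\mu r_+\simeq0.6$, so this agreement is
closer than our error estimates guarantee.

(4) For every phase, including the spin-induced case $\alpha>0$, the horizon equation (\ref{ode})
determines the critical squared mass up to a bounded error. The bound is uniform up to extremality and
across the spin $a_+$. We have not shown that it is uniform as $a\to a_-$.

(5) The thin rings anticipated in \cite{Hod} exist on non-extremal spinning black holes as regular
solutions of the field equation, with the spectrum (\ref{ring}) and the profile (\ref{prof}). For
$\beta=0$ and $a\to0$, the explicit terms of (\ref{ring}) reduce to the Reissner-Nordstr\"om WKB
spectrum of \cite{HodRN}.

(6) The upper critical spin marks a change in the shape of the heavy clouds. For $\alpha>0$ they are
pairs of polar caps if $\tan(\pi/8)<\hat a<\tan(\pi/5)$, and pairs of non-equatorial rings if
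$\hat a>\tan(\pi/5)$. At the transition the spacing of the resonant couplings scales as $\mu^{2/3}$
instead of $\mu$.

Non-axisymmetric massive fields, which are also subject to superradiant instabilities, and the
non-linear backreaction of the clouds lie outside the scope of this analysis.

\end{document}
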